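\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\1}{\mathbf 1}
\newcommand{\cR}{\mathcal R}
\newcommand{\cM}{\mathcal M}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\uf}{\underline f}
\newcommand{\oF}{\overline F}
\newcommand{\ov}{\overline v}

\begin{document}
\title[Poissonian interacting trajectories beyond strong selection]{Poissonian interacting trajectories beyond strong selection: universality and the speed of adaptation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
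Under strong selection, the logarithmic clone sizes in a Moran model with recurrent beneficial mutations are known to converge to a Poissonian system of interacting trajectories (PIT). We prove this convergence for every selection strength $s_N\le1$ with $Ns_N\to\infty$, in the Moran model and in a class of Cannings models containing the Wright--Fisher model. The only condition on the fitness increments is that the limiting rate of contending mutations be finite. For the Moran and Wright--Fisher models we show that this condition is necessary. For these two models we also prove that the speed of adaptation of the finite population converges to that of the PIT, whatever the law of the increments.
\end{abstract}
\maketitle

\section{Introduction}

When a beneficial mutation appears while an earlier one is still spreading, the two clones compete. This is clonal interference \cite{GL}. Hermann, Gonz\'alez Casanova, Soares dos Santos, T\'obi\'as and Wakolbinger \cite{H} identified a large population limit for it, the \emph{Poissonian system of interacting trajectories} (PIT). Their limit theorem \cite[Theorem 2.7]{H} concerns the Moran model, selective advantages that do not depend on the population size $N$, and bounded time intervals. They proposed extensions to weaker selection, to Cannings models, and to the long-time speed of adaptation (Sections 7.2, 1 and 2.3 of \cite{H}, respectively). This paper proves results in all three directions.

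\textbf{Heuristics and scaling regime.} A mutant with an advantage of order $s$ escapes genetic drift with probability of order $s$. Its clone is safe once it is much larger than $1/s$, and then needs of the order of $\log(Ns)/s$ generations to become macroscopic \cite{Bar,BGPW}. We therefore count individuals in units of $1/s$, take logarithms to the base $Ns$, and let mutations arrive at a rate of order $1/\log(Ns)$ per generation. During a sweep there are then of the order of $1/s$ mutations, of which a bounded number matter.

\textbf{Main results.} Theorem~\ref{thm:limit} gives convergence to the PIT whenever $Ns\to\infty$, however slowly. It covers strong, nearly strong and moderate selection, as well as the remaining range down to weak selection, such as $s=(\log N)/N$. Corollary~\ref{cor:house} gives the limit with jumps conjectured in \cite{H} for $s=N^{-b}$. Theorem~\ref{thm:speed} shows that the limits of large time and large population size can be taken in either order, or jointly at any relative rate.

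\textbf{Related work.} The closest result beyond \cite{H} is due to Boenkost, Hermann, T\'obi\'as and Wakolbinger \cite{BHTW}. They obtain the logarithmic limit, in the Skorokhod $M_1$ topology, of a single sweep in the two-type Moran model with $s=N^{-b+o(1)}$, $b<1$. They anticipate an extension to recurrent mutations and conjecture one to Cannings models. Udomchatpitak and Schweinsberg \cite{US} treat moderate selection with mutation rates $o(1/\log N)$, where successful sweeps do not overlap. Haldane's formula for Cannings models is proved in \cite{BGCPW1,BGCPW2}. The speed of a finite Wright--Fisher population goes back to Guess \cite{Gu}.

We borrow three tools. The description of the PIT by continued lines comes from an earlier version of \cite{H} and is recorded in \cite{FNT}. Regeneration at an isolated contender is from \cite[Lemma 5.2]{H}. Martingales obtained by dividing a clone size by its accumulated growth are used, for instance, in \cite{Sch}.

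\textbf{Structure of the paper.} Section~\ref{sec:model} states the results. Section~\ref{sec:one} contains the estimates on reproduction that underlie the scaling limit, which is proved in Section~\ref{sec:limit}. Section~\ref{sec:speed} treats the speed, and Section~\ref{sec:ext} lists what remains open.

\section{Model and main results}\label{sec:model}

\subsection{The PIT}
Let $\nu\ne0$ be a finite measure on $(0,\infty)$. Let $(T_i,A_i)_{i\ge1}$, $T_1<T_2<\cdots$, be a Poisson process with intensity $dt\otimes\nu$, and put $T_0=M_0=0$. For a nondecreasing right-continuous function $F$ and numbers $M_i$, set
\[
h_i(t)=\1_{\{i=0\}}+\int_{T_i}^t(M_i-F(r))\,dr,\qquad t\ge T_i .
\]
These functions are concave. Consider the conditions
\begin{equation}\label{PIT}
\max_{i:T_i\le t}h_i(t)=1\ \text{ for all }t,\qquad F(T_i-)\le M_i-A_i\le F(T_i)\ \text{ for }i\ge1 .
\end{equation}

\begin{lemma}\label{lem:PIT}
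Almost surely, \eqref{PIT} has exactly one solution on every interval $[0,T)$. Outside a locally finite set of times containing no $T_i$, $i\ge1$, the function $F$ is continuous and the maximum is attained at a single index $\rho(t)$.
\end{lemma}
\begin{proof}
The first condition says that $G(t)=\int_0^tF$ is the upper envelope of the zero line and the half-lines $G(T_i)-1+M_i(t-T_i)$, $t\ge T_i$, $i\ge1$. Line $n$ starts one unit below $G$, so up to some time after $T_n$ only the lines $0,\dots,n-1$ matter. Suppose these are distinct and determined by the first $n-1$ points. Then almost surely no two of them meet at $T_n$, and $M_n=F(T_n)+A_n$ is determined. If line $n$ lay on an earlier line $i$, then $h_i$ would vanish at $T_n$ with positive slope, contradicting concavity. Induction finishes the proof.
\end{proof}

Put $H_i=h_i^+$ on $[T_i,\infty)$ and $H_i=0$ before. This is the PIT of \cite{H} without its trajectories of initial slope zero; see \cite[Section 2.1]{FNT}. We call $\rho(t)$ the \emph{resident} and $F(t)$ the \emph{resident fitness}. For the measures $\nu$ used below, \cite[Theorem 2.8]{H} states that $F(t)/t$ converges almost surely to a constant $\ov\in(0,\infty]$, which is finite if and only if $\int a\,\nu(da)<\infty$.

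\subsection{The prelimiting models}
Each of $N$ individuals has a type and a fitness $f_j$. Mutations arrive as a Poisson process of rate $\mu=\mu_N$ per generation. A mutation gives a uniformly chosen individual a new type and adds to its fitness an independent increment with law $\gamma$ on $(0,\infty)$. Offspring inherit type and fitness. With $s=s_N\in(0,1]$, we consider two reproduction mechanisms.
\begin{itemize}
\item \emph{Moran model.} An offspring of $j$ replaces $k$ at rate $(1+s(f_j-f_k)^+)/N$ per generation.
\item \emph{Cannings model.} Fix a random variable $W$ of mean one, bounded away from $0$ and $\infty$. In each generation draw independent copies $W_1,\dots,W_N$. Then $N$ children independently choose parent $j$ with probability proportional to $W_je^{sf_j}$, and replace the population. The case $W=1$ is the \emph{Wright--Fisher model}.
\end{itemize}
Throughout we assume
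\begin{equation}\label{regime}
K:=Ns\to\infty,\qquad s\to s_\infty\in[0,1],\qquad \mu L\to\lambda\in(0,\infty),\quad\text{where }L:=\log K .
\end{equation}
\emph{One unit of time is $L/s$ generations.} The \emph{mass} of a set of individuals is $s$ times its size, so the population has mass $K$.

Let $\pi(x)$ be the survival probability of the associated branching process with advantage $x$. In the Moran model $\pi(x)=x/(1+x)$. In the Cannings model it is the positive root of
\begin{equation}\label{pi}
1-\pi(x)=\psi(e^x\pi(x)),\qquad \psi(y):=\E e^{-yW}.
\end{equation}
In both cases $\pi$ is continuous, less than one, and comparable to $x\wedge1$. Expanding \eqref{pi} gives $\pi(x)\sim2x/\E W^2$ as $x\to0$ in the Cannings model. Define
\[
\nu(da)=\lambda\lim_{N\to\infty}\frac{\pi(s_Na)}{s_N}\,\gamma(da).
\]
This measure is finite if and only if $s_\infty>0$ or $\int a\,\gamma(da)<\infty$.

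\subsection{The PIT as a scaling limit}
Start with all individuals of type $0$ and fitness $0$. Call a mutant type a \emph{contender} if its mass reaches $L$ within one time unit of its birth. Number the contenders $1,2,\dots$ by birth. Let $T_i^N$, $A_i^N$, $M_i^N$, $\mathfrak p_i^N$ and $X_i^N(t)$ be the birth time, increment, fitness, parent type and size of contender $i$, and let $X_0^N(t)$ be the size of type $0$. Let $\oF^N(t)$ be the mean fitness, and put
\[
H_i^N(t)=\frac{\log(1+sX_i^N(t))}{\log(Ns)}.
\]
We abbreviate ``with probability tending to one as $N\to\infty$'' by w.h.p.

\begin{theorem}\label{thm:limit}
Assume \eqref{regime} and that $\nu$ is finite. In both models, for every $k$, the following convergences hold jointly in distribution:
\begin{enumerate}
\item[(i)] $(T_i^N,A_i^N,M_i^N,\mathfrak p_i^N)\to(T_i,A_i,M_i,\rho(T_i))$ for $1\le i\le k$;
\item[(ii)] $H_i^N\to H_i$ locally uniformly, for $0\le i\le k$;
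\item[(iii)] $\oF^N\to F$ in the Skorokhod $M_1$ topology.
\end{enumerate}
For every $T$, w.h.p.\ the non-contending mutant types have total mass at most $L^2$ throughout $[0,T]$.
\end{theorem}

For the Moran model with $s=1$ this is \cite[Theorem 2.7]{H} for the contenders, with $M_1$ in place of the weaker $M_2$ topology in (iii).

\begin{cor}\label{cor:house}
Suppose also that $s=N^{-b+o(1)}$ with $0<b<1$. Let $E_i=\inf\{t>T_i:H_i(t)=0\}$. Then, jointly in $i$ and in distribution in the $M_1$ topology,
\[
\frac{\log(1+X_i^N)}{\log N}\longrightarrow\big(b+(1-b)H_i\big)\1_{[T_i,E_i)} .
\]
\end{cor}

\subsection{Speed of adaptation}
The next result makes no assumption on $\gamma$. We set $\ov=\infty$ if $\nu$ is infinite.

\begin{theorem}\label{thm:speed}
Consider the Moran or the Wright--Fisher model under \eqref{regime}.
\begin{enumerate}
\item[(i)] For each $N$, $\oF^N(t)/t$ converges almost surely to a constant $\ov_N\in(0,\infty]$ as $t\to\infty$.
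\item[(ii)] For every sequence $t_N\to\infty$, $\oF^N(t_N)/t_N\to\ov$ in probability, and in $L^1$ if $\ov<\infty$.
\item[(iii)] $\ov_N\to\ov$.
\item[(iv)] If $\nu$ is infinite, then $\oF^N(t)\to\infty$ in probability for every $t>0$.
\end{enumerate}
\end{theorem}

Part (iv) shows that the condition on $\nu$ in Theorem~\ref{thm:limit} cannot be dropped. As an example of (iii), take $\gamma=\delta_1$ and $s\to0$. By \cite[Proposition 2.10]{H}, $\nu=\lambda^*\delta_1$ gives $\ov=\lambda^*/(1+\lambda^*)$. So the long-run number of substitutions per generation in the Wright--Fisher model is asymptotic to $2\mu s/(1+2\mu\log(Ns))$.

\section{One-step estimates for the prelimiting models}\label{sec:one}

From now on $N$ is large and is mostly dropped from the notation. Write $\av g=N^{-1}\sum_jg_j$, $\oF=\av f$ and $\uf=\min_jf_j$. The minimum $\uf$ never decreases, and the dynamics is unchanged by adding a constant to all fitnesses.

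In the Moran model let $\kappa(dt)=L\,dt$, and let $s\cR$ be the reproduction generator per generation. In the Cannings model let $\kappa$ give mass $s$ to each generation time, and let $s\cR h$ be the expected change of $h$ in one reproduction step. In both cases $|\kappa(t,t']-L(t'-t)|\le1$; the position of time $0$ within a generation will play no role. Let $\cM$ be the generator of the mutations, which arrive at rate $\mu L/s$. A bounded function $h$ of the state has compensator $\int\cR h\,d\kappa+\int\cM h\,dt$. Integrands are always evaluated at left limits.

\emph{Marks} are numbers $g_j\ge0$ attached to individuals and inherited in reproduction. We write $S=\sum_jg_j$, and $Y$ for the mass of the individuals with a positive mark. For $B\ge1$, a state is \emph{$B$-confined} if
\[
\uf\ge0\qquad\text{and}\qquad s\sum_{j:f_j>B}(1+f_j)<1 .
\]
Then $sf_j\le B$ for all $j$, and $\av{(f-B)^+}\le1/K$.

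\begin{lemma}\label{lem:one}
There is $c_0\ge2$, depending only on the model, such that:
\begin{enumerate}
\item[(a)] If $\uf\ge0$, $S\le\sqrt K$, and every positive mark satisfies $g_j\ge c_0s(1+f_j)e^{sf_j}$, then
\[
\cR e^{-S}\ge\frac{e^{-S}}{12s}\sum_j(g_j\wedge1)^2 .
\]
\end{enumerate}
In $B$-confined states, with constants $c,C>0$ depending on $B$:
\begin{enumerate}
\item[(b)] $\cR S=\sum_jg_jr_j$, where $\av r=0$ and $r_j-r_k=\alpha_{jk}(f_j-f_k)$ with $c\le\alpha_{jk}\le C$. The reproduction martingale of $S$ has predictable quadratic variation with $\kappa$-density at most $Cs^{-1}\sum_jg_j^2$. Put $\hat r_j=r_j$ in the Moran model and $\hat r_j=s^{-1}\log(1+sr_j)$ in the Cannings model. If $f_j\le4B$, then
\[
|\hat r_j-(f_j-\oF)|\le C\big(\av{|f-\oF|}+N^{-1/2}\big).
\]
\item[(c)] Suppose every positive mark has the form $g_j=-\log(1-\pi(sa_j))$, where $0<a_j\le B$ and $\av{|f-(f_j-a_j)|}\le\delta\le1$. Then $|\cR e^{-S}|\le C(\delta+K^{-1/2})Y(1+Y)$.
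\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Moran model.} Label each pair $\{j,k\}$ so that $\Delta=f_j-f_k\ge0$, and put $d=g_j-g_k$. Under $\cR$, this pair changes $S$ by $d$ at rate $(1+s\Delta)/K$ and by $-d$ at rate $1/K$. This gives (b) with $r_j=f_j-\oF$, and
\begin{equation}\label{pair}
\cR e^{-S}=\frac{e^{-S}}K\sum_{\{j,k\}}(1-e^{-d})(e^d-1-s\Delta).
\end{equation}
For (a), let $\chi(d)=(1-e^{-d})(e^d-1)$, which is even and at least $d^2$. At most $N/4$ individuals are marked, so $\sum_{\{j,k\}}\chi(d)\ge\frac34N\sum_j\chi(g_j)$. The term $(1-e^{-d})s\Delta$ is positive only if $j$ is marked. It is then at most $\chi(g_j)/2$, since $s\Delta\le g_j/2$. So the sum in \eqref{pair} is at least $\frac14N\sum_jg_j^2$.

In (c), $g_j=\log(1+sa_j)$, and marked individuals have $f_j\le4B$. A marked $j$ and an unmarked $k$, whichever is fitter, contribute
\[
\frac{s^2a_j}{1+sa_j}\big[a_j-(f_j-f_k)+sa_j(f_k-f_j)^+\big]=O\big(s^2|f_k-(f_j-a_j)|\big)
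\]
to the sum. Two marked individuals contribute $O(s^2)$. Hence \eqref{pair} is $O(\delta Y+Y^2/K)$.

\emph{Cannings model.} Put $z_j=e^{sf_j}$, $D=\sum_jW_jz_j$, $p_j=W_jz_j/D$, $\omega_j=N\E p_j$ and $r_j=(\omega_j-1)/s$. Let $D_1$ be $D$ with $W_j$ and $W_k$ exchanged, and let $D_2$ be $D$ with $W_j$ replaced by $W_k$. Exchanging $W_j$ and $W_k$ in the expectation defining $\omega_k$ gives
\[
\omega_j-\omega_k=(z_j-z_k)\,N\,\E\Big[\frac{W_jD_2}{DD_1}\Big].
\]
The factor after $z_j-z_k$ lies between two positive constant multiples of $1/\av z$. In a confined state the $z_j$ are bounded, so $D/N$, $D_1/N$ and $D_2/N$ are within $O(N^{-1/2})$ of $\av z$ in $L^2$. The factor is then $1/\av z+O(N^{-1/2})$. Now average over $k$, using $\av\omega=1$. If $\uf\ge0$, we get $\omega_j\le1+C(z_j-1)$, with $C$ depending only on $W$. In a confined state with $f_j\le4B$ we get
\[
\omega_j=z_j/\av z+O(sN^{-1/2}),\qquad \av z=e^{s\oF}\big(1+O(s\av{|f-\oF|})\big).
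\]
This proves the assertions on $r_j$ and $\hat r_j$.

In a confined state, $Np_j-\omega_jW_j$ is centred and has $L^2$ norm $O(N^{-1/2})$. Thus, for numbers $x_j\ge0$, we have $\sum_jNp_jx_j=U_0+U_1$, where
\begin{equation}\label{U}
U_0=\sum_j\omega_jW_jx_j,\quad \operatorname{Var}U_0\le C\sum_jx_j^2,\quad \E U_1=0,\quad \|U_1\|_2\le CN^{-1/2}\sum_jx_j .
\end{equation}
Let $S'$ be the next value of $S$. Its conditional variance given the weights is at most $C\sum_jg_j^2$. By \eqref{U} with $x=g$, so is the variance of its conditional mean. This completes (b).

Now take $x_j=1-e^{-g_j}$ and $U=\sum_jNp_jx_j$. Then $\E e^{-S'}=\E(1-U/N)^N$. For (a), choose $c_0$ so that $\omega_j\le1+g_j/4$ for marked $j$. Since $x_j\le g_j/(1+g_j/2)$,
\[
\E U\le S-Q,\qquad Q:=\sum_j\frac{g_j^2}{4+2g_j}\ge\frac16\sum_j(g_j\wedge1)^2 .
\]
At most $N/\sqrt K$ individuals are marked, so Cauchy--Schwarz gives $Q\ge S^2\sqrt K/(6N)\ge2S^2/N$. By Jensen's inequality,
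\[
\E e^{-S'}\ge(1-\E U/N)^N\ge e^{-\E U-S^2/N}\ge e^{-S+Q/2},
\]
which proves (a).

For (c), note that $x_j\le Cs$, $U\le CY$ and $|(1-U/N)^N-e^{-U}|\le U^2/N$. By Taylor's formula and \eqref{U},
\[
|\E e^{-U}-\E e^{-U_0}|\le|\operatorname{Cov}(e^{-U_0},U_1)|+\E U_1^2\le CsY^{3/2}K^{-1/2}+CsY^2/K .
\]
Finally $\E e^{-U_0}=\prod_j\psi(\omega_jx_j)$, and $\omega_j=e^{sa_j}+O(s(\delta+N^{-1/2}))$ for marked $j$ by (b). By \eqref{pi}, this product is $e^{-S}+O(s(\delta+N^{-1/2})Y)$.
\end{proof}

Put $c_1=3c_0$ and $\phi(x)=\min\{1,2(1-e^{-x})\}$. The function $\phi$ is concave, and $x\wedge1\le\phi(x)\le2(x\wedge1)$.

\begin{lemma}\label{lem:cap}
If $\uf\ge0$ and every positive mark is at least $c_1s(1+f_j)$, then $\cR\phi(S)\le0$.
\end{lemma}
\begin{proof}
This is clear if $\phi(S)=1$. Otherwise $S<\log2$, so $e^{sf_j}<3$ for marked $j$. Apply Lemma~\ref{lem:one}(a) and $\phi(x)\le2(1-e^{-x})$.
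\end{proof}

For a \emph{floor} $f_*\le\uf$ and a level $\theta$, define
\begin{equation}\label{Phi}
\Phi_\theta=\phi\Big(c_1s\sum_{j:f_j>\theta}(1+f_j-f_*)\Big).
\end{equation}
It is nonincreasing in $\theta$ and at least the fraction of individuals above level $\theta$. By Lemma~\ref{lem:cap}, $\cR\Phi_\theta\le0$. A mutation from fitness $f$ to $f+a$ raises $\Phi_\theta$ by at most
\begin{equation}\label{jump}
C\big(1\wedge s(1+f-f_*+a)\big)\1_{\{f\le\theta<f+a\}}+C(1\wedge sa)\1_{\{f_*\le\theta<f\}} .
\end{equation}
We also set $\overline\nu(da)=\min\{a,1/\inf_Ns_N\}\,\gamma(da)$, which is comparable to $\nu$.

\section{The PIT as a scaling limit: Proof of Theorem~\ref{thm:limit}}\label{sec:limit}

\subsection{Outline of the proof}
The number of mutations per time unit may diverge, so an induction over mutations as in \cite{H} is not available. Instead we confine the fitnesses, show that their variance is small most of the time, and obtain the Poisson process of contenders from one exponential martingale. For use in Section~\ref{sec:speed} we allow general initial states.

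In this section $\nu$ is finite, $T$ is fixed, and the floor is $f_*=0$. A sequence of possibly random initial states is \emph{tame} if $\uf(0)=0$ and $\lim_{\theta\to\infty}\limsup_N\E\Phi_\theta(0)=0$. Types present at time $0$ are \emph{old}, and the others are \emph{new}. Here $i$ ranges over all types. Type $i$ has mass $Y_i$, fitness $m_i$ and birth time $t_i$ (zero if old); a new type has increment $a_i$. For new types put
\[
h_i^N(t)=\int_{t_i}^t(m_i-\oF(r))\,dr .
\]
Let $\Theta^N$ be the least $\theta\ge0$ such that the old types of fitness above $\theta$ have total mass less than one throughout $[0,T]$.

\begin{prop}\label{prop:local}
For tame initial states there are random sets $\cC$ of new types with the following properties. Terms $o(1)$ tend to zero in probability, uniformly in $i\in\cC$ and in the times, which range over $[0,T]$.
\begin{enumerate}
\item[(a)] The points $(t_i,a_i)_{i\in\cC}$ converge in law to a Poisson process on $[0,T]\times(0,\infty)$ with intensity $dt\otimes\nu$, and $m_i=\oF(t_i-)+a_i+o(1)$.
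\item[(b)] $\sup_t\oF(t)$ is tight, and $\oF(t')\ge\oF(t)-o(1)$ for $t\le t'$.
\item[(c)] W.h.p., at all times, each new type outside $\cC$ has mass less than $L$, and their total mass is at most $L^2$.
\item[(d)] For $i\in\cC$ and $t\ge t_i$ we have $Y_i(t)\le K^{h_i^N(t)+o(1)}$. For each $\delta>0$, equality holds on $\{h_i^N(t)\ge\delta\}$. If type $0$ is the only old type, the same is true for it, with $h_0^N(t)=1-\int_0^t\oF$.
\item[(e)] $\P(\Theta^N>\theta)\le\E\Phi_\theta(0)$. The old types have total mass at most $1+K^{1+\Theta^Nt-\int_0^t\oF+o(1)}$.
\end{enumerate}
\end{prop}

\subsection{Confinement and the mean fitness}
Let $\zeta_B$ be the first time at which $\Phi_B=1$. Before $\zeta_B$ the state is $B$-confined.

\begin{lemma}\label{lem:conf}
For tame initial states, $\lim_{B\to\infty}\limsup_N\P(\zeta_B\le T)=0$.
\end{lemma}
\begin{proof}
Since $\overline\nu$ is finite, there is an unbounded increasing concave function $\Lambda$ with $\Lambda(0)=0$, $\Lambda'(\theta)\le1/(1+\theta)$ and $\int\Lambda\,d\overline\nu<\infty$. Put $J=\int_0^B\Phi_\theta\Lambda'(\theta)\,d\theta$. Then $\cR J\le0$ and $\av{\Lambda(f\wedge B)}\le J$. We have $\Lambda(f+a)-\Lambda(f)\le\min\{\Lambda(a),a/(1+f)\}$. Distinguishing $a\le1/s$ from $a>1/s$ gives
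\[
\big(\Lambda(f+a)-\Lambda(f)\big)\big(s^{-1}\wedge(1+f+a)\big)\le(a\wedge s^{-1})(1+\Lambda(a)).
\]
By \eqref{jump}, $\cM J\le C(1+J)$ with $C$ independent of $B$. So $e^{-Ct}(1+J)$ is a supermartingale. As $J=\Lambda(B)$ at time $\zeta_B$,
\[
\P(\zeta_B\le T)\le e^{CT}(1+\E J(0))/\Lambda(B).
\]
Tameness gives $\limsup_N\E J(0)=o(\Lambda(B))$.
\end{proof}

Fix $B\ge1$ until the end of Section~\ref{sec:growth}. Constants may now depend on $B$ and $T$. Set
\[
\ell=\sqrt{\log L},\qquad R=\sqrt{\log\ell},\qquad \eta=R^{-1/2},\qquad w=\ell/L .
\]
For any constant $C$ we have $e^{C\ell}=L^{o(1)}$ and $e^{CR}=\ell^{o(1)}$.

Let $c_2=c_0(1+3B)e^{3B}$. For a new type with $m_i\le3B$, let $q_i=1-e^{-c_2Y_i}$, frozen from the first time at which $Y_i\ge L$. Until then, Lemma~\ref{lem:one}(a) with marks $c_2s$ gives
\begin{equation}\label{q}
\cR q_i\le-\tfrac1{12}Y_ie^{-c_2Y_i}.
\end{equation}
Later mutations can only lower $Y_i$. So $q_i$ is a supermartingale starting from at most $c_2s$. This has two consequences.
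\begin{itemize}
\item[($*$)] If a family of such types is selected at birth and has expected size $o(1/s)$, then w.h.p.\ none of them ever reaches mass $L$.
\item[($**$)] With $\Sigma=\sum_iq_i$, the process $\Sigma-Ct$ is a supermartingale. Hence $\P(\sup_{t\le T}\Sigma>R)\le C/R$.
\end{itemize}

Put $\tilde f=f\wedge B$, $\tilde F=\av{\tilde f}$, $Q_x=\av{(\tilde f-x)^2}$ and $\sigma^2=Q_{\tilde F}$. Let $\tau$ be the minimum of $T$ and the first time at which one of the following happens:
\begin{itemize}
\item $\Phi_B=1$, or $\Sigma>R$;
\item the number of mutations exceeds $NK^{-1/3}$;
\item the reproduction martingale of $\av{\tilde f}$ or of $\av{\tilde f^2}$ exceeds $K^{-1/3}$ in modulus.
\end{itemize}
Let $\cG$ be the event that none of these happens in $[0,T]$. The expected number of mutations is $O(N/K)$. By Lemma~\ref{lem:one}(b), the two martingales have quadratic variation $O(L/K)$ up to $\zeta_B\wedge T$. Hence $\P(\cG^c)\le\P(\zeta_B\le T)+o(1)$.

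In confined states, Lemma~\ref{lem:one}(b) gives
\[
\cR\tilde F=N^{-2}\sum_{\{j,k\}}(\tilde f_j-\tilde f_k)(r_j-r_k)\ge c\sigma^2 .
\]
It also gives $r_j\le Cf_j$, so that $\cR Q_x\le CQ_x+C/K$ for $x\in[0,B]$. Each mutation changes $\tilde F$ and $Q_x$ by $O(1/N)$, and $Q_x$ is an affine function of $\av{\tilde f}$ and $\av{\tilde f^2}$. Using Gronwall's inequality for the second line, we get, pathwise for $t\le t'<\tau$ and all $x\in[0,B]$,
\begin{align}
\tilde F(t')&\ge\tilde F(t)+c\int_{(t,t']}\sigma^2\,d\kappa-CK^{-1/3},\label{mono}\\
Q_x(t')&\le\big(Q_x(t)+CK^{-1/3}\big)e^{C\kappa(t,t']}.\label{gron}
\end{align}
In the Cannings model, $\tilde F$ and $\sigma^2$ move by at most $CK^{-1/3}$ between successive generations before $\tau$. So in integrals of these functions we may replace $d\kappa$ by $L\,dt$ at a cost of at most $C$. In particular, by \eqref{mono},
\begin{equation}\label{var}
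\int_{(0,\tau)}\sigma^2\,d\kappa+L\int_0^\tau\sigma^2\,dt\le C .
\end{equation}

\subsection{The birth of contenders}
Call a mutation, and its type $i$, \emph{regular} if
\[
t_i\le\tau\wedge(T-w),\qquad \sigma^2(t_i-)\le L^{-1/2},\qquad |m_i-a_i-\tilde F(t_i-)|\le L^{-1/5},\qquad \eta\le a_i\le B .
\]
Regular types have $m_i\le3B$. Let $\chi(t)$ be the fraction of individuals on which a mutation at time $t$ would satisfy the first three conditions. By \eqref{var} and Chebyshev's inequality,
\begin{equation}\label{chi}
\int_0^\tau(1-\chi(t))\,dt\le CL^{-1/10}.
\end{equation}
Also $\gamma((0,\eta))\to0$, and $m_i\le B$ implies $a_i\le B$. By ($*$), w.h.p.\ no irregular new type with $m_i\le B$ born by time $\tau$ reaches mass $L$. The types with $m_i>B$ have total mass less than one before $\tau$.

For regular $i$, \eqref{gron} with $x=\tilde F(t_i-)$ gives $Q_x\le L^{-1/2+o(1)}$ during the next $w$ time units. Hence
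\begin{equation}\label{calm}
\av{|f-(m_i-a_i)|}\le2L^{-1/5}\qquad\text{on }[t_i,t_i+w]\cap[0,\tau).
\end{equation}
Let $\tau_i$ be the minimum of $t_i+w$, $\tau$ and the first time at which $Y_i\ge R$. Call $i$ \emph{active} on $(t_i,\tau_i]$. Define $\cC$ as the set of regular types with $Y_i(\tau_i)\ge R$.

Optional stopping in \eqref{q}, summed over the regular types, gives
\begin{equation}\label{occ}
\E|\cC|\le C,\qquad \E\sum_i\int_{(t_i,\tau_i]}Y_i\,d\kappa\le Ce^{c_2R}.
\end{equation}
Condition on the past at time $t_i$. For $r\in(t_i,t_i+w]$ the supermartingale property yields
\[
\E[q_i(\tau_i);\tau_i=t_i+w]\le\E[q_i(r-);\tau_i\ge r]\le c_2\E[Y_i(r-);\tau_i\ge r].
\]
Average over $r$ with respect to $\kappa$ and sum over $i$. By \eqref{occ},
\begin{equation}\label{linger}
\E\sum_{i\text{ regular}}q_i(\tau_i)\1_{\{\tau_i=t_i+w\}}\le Ce^{c_2R}/\ell=o(1/R).
\end{equation}
On $\cG$, every regular type outside $\cC$ has $\tau_i=t_i+w$. By \eqref{linger} and the supermartingale property, w.h.p.\ none of these ever reaches mass $L$. As $Y_i\le2Lq_i$ when $Y_i<L$, the new types outside $\cC$ then have total mass at most $2LR+1\le L^2$. This proves (c) on $\cG$.

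\begin{lemma}\label{lem:poisson}
For continuous $\xi:[0,T]\times(0,\infty)\to[0,1]$,
\[
\limsup_N\Big|\E\prod_{i\in\cC}(1-\xi(t_i,a_i))-\exp\Big(-\int_0^T\!\!\int_{(0,B]}\xi\,d\nu\,dt\Big)\Big|\le C'\limsup_N\P(\cG^c),
\]
where $C'$ does not depend on $B$.
\end{lemma}
\begin{proof}
Flag each regular type at birth, independently, with probability $\xi(t_i,a_i)$. The expected product is the probability that $\cC$ contains no flagged type. Put
\[
g_i=-\log(1-\pi(sa_i))\in[cs\eta,Cs],\qquad Z(t)=\exp\Big(-\sum_{i\text{ flagged},\,t_i\le t}g_i\,s^{-1}Y_i(t\wedge\tau_i)\Big).
\]
Let $Y$ be the total mass of the active flagged types. Then $Y\le2R\Sigma\le2R^2$. The compensator of $Z$ up to $\tau$ has three parts.

First, births of flagged types contribute $-Z\beta\,dt$, where
\[
\beta(t)=\chi(t)\,\mu L\int_{[\eta,B]}\xi(t,a)\frac{\pi(sa)}s\,\gamma(da).
\]
Second, losses of active flagged individuals by mutation contribute $O(Y/K)\,dt$. Third, reproduction contributes $O(L^{-1/5}R^2Y)\,d\kappa$, by \eqref{calm} and Lemma~\ref{lem:one}(c). By \eqref{occ}, the expected total variation of the last two parts tends to zero. Hence
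\[
\E\Big[Z(\tau)\exp\int_0^\tau\beta\,dt\Big]\to1 .
\]
We have $\int_0^\tau\beta\le T\nu((0,\infty))+o(1)$. On $\cG$, \eqref{chi} shows that $\int_0^\tau\beta$ converges to the double integral in the statement. If $\cC$ contains a flagged type, then $Z(\tau)\le e^{-c\eta R}\to0$. If it does not and $\cG$ holds, then $-\log Z(\tau)\le CR\sum_iq_i(\tau_i)\1_{\{\tau_i=t_i+w\}}$. This tends to zero in probability by \eqref{linger}.
\end{proof}

\subsection{Growth and decline}\label{sec:growth}
For a type with $m_i\le3B$, let $\hat r_i$ be the common value of $\hat r_j$ on its individuals. After extinction put $\hat r_i=m_i-\oF$. Each individual mutates at rate $\mu L/K$. Define
\[
\cE_i(t)=\exp\Big(\int_{(t_i,t]}\hat r_i\,d\kappa-\frac{\mu L}K(t-t_i)\Big),\qquad Z_i=Y_i/\cE_i .
\]
By Lemma~\ref{lem:one}(b), $Z_i$ stopped at $\tau$ is a nonnegative martingale. Its predictable quadratic variation is at most $C\int Z_i\cE_i^{-1}(d\kappa+dt)$.

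Let $F^*$ be the running maximum of $\tilde F$. By \eqref{mono}, it is within $CK^{-1/3}$ of $\oF$ before $\tau$. Combine Lemma~\ref{lem:one}(b) with \eqref{var} and the bound $\av{|f-\oF|}\le\sigma+2/K$. Since $\sigma\le\varepsilon+\sigma^2/\varepsilon$, we obtain for each $\varepsilon\in(0,1)$ and $t_i\le t\le t'<\tau$
\begin{equation}\label{E}
\Big|\log\frac{\cE_i(t')}{\cE_i(t)}-L\int_t^{t'}(m_i-F^*)\Big|\le\varepsilon L(t'-t)+C/\varepsilon .
\end{equation}

\emph{Upper bounds.} A new type has $\P(\sup Z_i\ge L)\le s/L$. Summing over mutations, w.h.p.\ $Y_i\le L\cE_i$ for all new types with $m_i\le3B$. Similarly, the sum of $Z_i$ over the old types with $m_i\le B$ stays below $LK$ w.h.p. On $\cG$ we have $\Theta^N\le B$. With \eqref{E}, this proves the upper bounds in (d) and (e) on $\cG$. For the first claim of (e), give marks $c_1s(1+f_j)$ to the individuals of old types with fitness above $\theta$. Then $\phi(S)$ is a supermartingale by Lemma~\ref{lem:cap}. It starts from $\Phi_\theta(0)$ and equals one whenever these types have mass at least one.

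\emph{Lower bound.} For $i\in\cC$ put
\[
I_i(t)=\int_{(\tau_i,t]}\frac{\cE_i(\tau_i)}{\cE_i}\,(d\kappa+dr).
\]
Consider $Z_i/Z_i(\tau_i)$ from time $\tau_i$ on. Run it while the predictable process $I_i$ is at most $Y_i(\tau_i)/\sqrt R$, and stop it on leaving $(\frac12,\frac32)$. Its predictable quadratic variation is then at most $C/\sqrt R$. By Doob's inequality and $\E|\cC|\le C$, w.h.p., for all $i\in\cC$ and $\tau_i\le t<\tau$,
\begin{equation}\label{lower}
I_i(t)\le Y_i(\tau_i)/\sqrt R\quad\Longrightarrow\quad Y_i(t)\ge\tfrac12Y_i(\tau_i)\,\cE_i(t)/\cE_i(\tau_i).
\end{equation}
Suppose $h_i^N(t)\ge\delta$. The function $r\mapsto\int_{\tau_i}^r(m_i-F^*)$ is concave, and it is at least $\delta/2$ at $r=t$, because $\tau_i-t_i\le w\to0$. So it is at least $\delta(r-\tau_i)/(2T)$ on $[\tau_i,t]$. By \eqref{E} with $\varepsilon\le\delta/(4T)$, $I_i(t)$ is bounded by a constant depending on $\delta$. As $Y_i(\tau_i)\ge R\to\infty$, \eqref{lower} applies, and \eqref{E} gives the equality in (d).

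If type $0$ is the only old type, \eqref{lower} also holds for it with $\tau_0=0$ and $Y_0(0)=K$. In this case $h_0^N(t)\ge\delta$ gives $I_0(t)\le K^{1-\delta+o(1)}$, and the same conclusion follows.

\begin{proof}[Proof of Proposition~\ref{prop:local}]
Tightness in (b) is Lemma~\ref{lem:conf}. On $\cG$, the rest of (b) follows from \eqref{mono}, and the formula for $m_i$ follows from regularity. So for fixed $B$ all the remaining claims hold, with $\nu$ restricted to $(0,B]$, up to errors in probability whose upper limit is $O(\limsup_N\P(\zeta_B\le T))$, uniformly in $B$. By Lemma~\ref{lem:conf} and a diagonal argument, they hold as stated if $B=B_N$ tends to infinity slowly enough.
\end{proof}

\subsection{Completion of the proofs}\label{sec:complete}
By (a), (b), (e) and Helly's theorem, every subsequence has a further subsequence along which
\[
\big((t_i,a_i,m_i)_{i\in\cC},\ \oF,\ \Theta^N\big)\longrightarrow\big((T_i,A_i,M_i),\ F,\ \Theta\big)
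\]
jointly in law. Here $F$ is nondecreasing and right-continuous, and $\oF$ converges at its continuity points. We realise this convergence almost surely. Then $h_i^N\to h_i$ uniformly, and the second condition in \eqref{PIT} holds by (a) and (b).

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
By (d), $\log(1+Y_i)/L\to h_i^+$ uniformly for $i\in\cC\cup\{0\}$. The total mass is $K$, so (c) gives $\max_ih_i=1$. By Lemma~\ref{lem:PIT} the limit is the PIT. Each $h_i$ is positive just after $T_i$. Together with (c), this shows that w.h.p.\ the contenders born before $T-1$ are exactly the members of $\cC$ born before $T-1$.

Since $T$ is arbitrary, we have proved (ii), the last assertion of the theorem, and (i) except for the parents. For (iii), $\oF$ is uniformly close to its running maximum. For monotone functions, convergence at $0$ and at continuity points implies $M_1$ convergence \cite[Section 12.5]{Wh}.

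For almost every $t$ only one $h_i(t)$ equals one. Hence $\E\int_0^T(1-\max_iY_i/K)\,dt\to0$. So the expected number of mutations that miss the currently largest type is $o(1/s)$. By ($*$) and the tightness of the fitnesses of contenders, w.h.p.\ none of them is a contender. Near $T_i$ the largest type is $\rho(T_i)$, by Lemma~\ref{lem:PIT} and (ii). This identifies the parents.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:house}]
Theorem~\ref{thm:limit} gives locally uniform convergence on $(T_i,E_i)$, and the upper bound $b+(1-b)H_i+o(1)$ everywhere. It remains to prove extinction near $E_i$ and near-monotonicity at the jumps. We may restrict to types of fitness at most a fixed $B$. For $y\le y_B:=1/(c_1(1+B))$, Lemma~\ref{lem:cap} shows that $\phi(Y_i/y)$ is a supermartingale. Thus
\begin{equation}\label{ruin}
\text{from mass $y'$, the type reaches mass $y$ with probability at most }2y'/y .
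\end{equation}
By Lemma~\ref{lem:one}(a), $\cR\phi(Y_i/y)\le-c/y$ when $Y_i>0$ and $Y_i\in[y/4,y/2]$. So from mass $y'$ the expected $\kappa$-time in this interval is at most $Cy'$. Summing over dyadic $y$, the expected $\kappa$-time in $(0,y_B/2]$ is at most $Cy'\log N$. With \eqref{ruin}, a type of mass at most $K^{-\delta}$ dies out w.h.p.\ within time $o(1)$. Since $h_i<0$ after $E_i$, Proposition~\ref{prop:local}(d) shows that the extinction time converges to $E_i$.

Fix $0<\alpha<\alpha'<b$. A contender whose size makes two upcrossings of $[N^\alpha,N^{\alpha'}]$ starts the second one either before or after it first reaches mass $y_B$. By \eqref{ruin}, each possibility has probability $O(sN^{\alpha-\alpha'})$ per mutation. So w.h.p.\ no contender born by time $T$ does this. Likewise, type $0$ makes no upcrossing w.h.p. Using a finite grid of exponents, we see that the paths cross the jumps monotonically up to $o(1)$. This is the oscillation criterion for $M_1$ convergence \cite[Section 12.5]{Wh}.
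\end{proof}

\section{Speed of adaptation: Proof of Theorem~\ref{thm:speed}}\label{sec:speed}

We now consider only the Moran and Wright--Fisher models. Constants do not depend on $N$.

\subsection{Neutral lines and renewals}
In the Moran model, follow backwards in time only the replacements that occur at the neutral rate $1/N$. In the Wright--Fisher model, give each child a uniform \emph{neutral parent}, coupled with the true parent so that the latter is at least as fit. This is possible because selection makes the parental fitness stochastically larger. In both cases the resulting \emph{neutral lines} are exchangeable and independent of the initial state and the mutations. Fitness never decreases forwards along them.

Let $n_r$ be the number of distinct neutral lines after going back $r$ generations. Given $n_r=n$, its mean decrease per generation is at least $n(n-1)/(3N)$. Jensen's inequality then gives $\E n_r\le1+3N/r$. Consequently, from any state,
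\begin{equation}\label{coal}
\P(\uf\le y\text{ after $r$ generations})\le(1+3N/r)\,\frac{\#\{j:f_j\le y\}}N .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:speed}(i)]
Fix $N$. With a positive probability not depending on the state, the next generation contains no mutation and all neutral lines lead to one fittest individual. The generation times at which all fitnesses agree therefore form a renewal process with geometric tails. The increments of $\uf$ over its cycles are i.i.d., so $\uf(t)/t$ converges almost surely to a constant. A mutant is the neutral ancestor of the whole population at the end of its generation with a positive probability, independently of its increment. So the mean reward is at least a positive multiple of $\int a\,\gamma(da)$. If this integral is infinite, we are done. Otherwise $\oF-\uf$ is at most the sum of the increments in the current cycle. This sum is integrable over a cycle, hence $o(t)$ almost surely.
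\end{proof}

\subsection{Catching up with the fittest individuals}
The next estimate holds uniformly over all states. For $y\ge1$ put
\[
g_j=\log(1+s(f_j-3y)^+),\qquad S=\sum_jg_j .
\]

\begin{lemma}\label{lem:catch}
We have $\cR e^{-\vartheta S}\le0$ for $0\le\vartheta\le\frac12$. For each $u\in(0,1]$ there is $y_0(u)\ge1/u$ such that, for all large $N$, all $y\ge y_0(u)$ and all initial states,
\[
\P(\uf(u)\le y)\le e^{-S(0)/4}+y^{-2}.
\]
\end{lemma}
\begin{proof}
Let $n=\#\{j:f_j\le y\}$. Put $\varrho=\av{(f-y)^+}$ in the Moran model and $\varrho=s^{-1}\log\av{e^{s(f-y)^+}}$ in the Wright--Fisher model. In both cases $\varrho\ge S/K$. We first show that
\begin{equation}\label{two}
n(t)\exp\int_{(0,t]}\varrho\,d\kappa\quad\text{and}\quad e^{-\vartheta(t)S(t)},\qquad \vartheta(t):=\tfrac12\exp\Big(-\int_{(0,t]}\frac{(y-\varrho)^+}{4\sqrt y}\,d\kappa\Big),
\end{equation}
are supermartingales. Mutations lower $n$ and raise $S$, so only reproduction needs checking.

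In the Moran model $\cR n\le-\varrho n$. For a pair with $\Delta=f_j-f_k\ge0$ we have $0\le d\le\log(1+s\Delta)$, so $e^{\vartheta d}-1\le s\Delta/2$. The term of this pair in \eqref{pair}, for the marks $\vartheta g$, is thus at most $-\frac12s\Delta(1-e^{-\vartheta d})\le0$. Suppose $f_k\le2y$ and $f_j>3y$. Then $d=g_j$ and $1+g_j\le2\sqrt\Delta$, so
\[
\Delta(1-e^{-\vartheta g_j})\ge\frac{\Delta\vartheta g_j}{1+g_j}\ge\tfrac12\sqrt y\,\vartheta g_j .
\]
The fraction of individuals with $f_k\le2y$ is at least $(y-\varrho)^+/y$. Hence
\[
\cR e^{-\vartheta S}\le-\frac{(y-\varrho)^+}{4\sqrt y}\,\vartheta Se^{-\vartheta S},
\]
as required.

In the Wright--Fisher model, raising all fitnesses below $y$ to $y$ shows that $\E n'\le ne^{-s\varrho}$, where primes denote the next generation. Further,
\[
\log\E e^{-\vartheta S'}=-N\int_0^\vartheta\frac{\av{g\,e^{sf-rg}}}{\av{e^{sf-rg}}}\,dr\le-\vartheta Se^{s(2y-\varrho)^+}.
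\]
Indeed, $g$ and $e^{sf-rg}$ are both nondecreasing in $f$, so the ratio is at least $\av g$. Also its numerator is at least $e^{3sy}\av g$, and its denominator is at most $e^{s(y+\varrho)}$. This proves the claim about \eqref{two}, and the first assertion of the lemma.

The second assertion is trivial if $S(0)<y^{-2}$, so assume otherwise. By the maximal inequality, with probability at least $1-e^{-S(0)/4}$,
\begin{equation}\label{event}
\vartheta(t)S(t)\ge S(0)/4\qquad\text{for all }t\le2u/3 .
\end{equation}
For large $N$, each third of $(0,u]$ has $\kappa$-mass at least $uL/4$. Suppose \eqref{event} holds and $\int\varrho\,d\kappa<yuL/8$ over the first third. Then $\int(y-\varrho)^+d\kappa\ge yuL/8$ there. In the second third we therefore have
\[
\varrho\ge S/K\ge\tfrac12y^{-2}K^{u\sqrt y/32-1}\ge y,
\]
provided $y\ge y_0(u)$. In either case \eqref{event} implies $\int_{(0,2u/3]}\varrho\,d\kappa\ge yuL/8$. By \eqref{two}, the expectation of $n(2u/3)/N$ on \eqref{event} is at most $K^{-yu/8}$. Apply \eqref{coal} to the last third. The probability that \eqref{event} holds and $\uf(u)\le y$ is at most $(1+12K/u)K^{-yu/8}$. This is at most $y^{-2}$ for $y\ge y_0(u)$, after enlarging $y_0(u)$.
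\end{proof}

\subsection{Infinite speed}
Start from any state with $\uf(0)=0$, and let $y\ge y_0(u)$. A mutation with increment $a>6y$ on an individual of fitness at most $4y$ raises $S$ by at least
\[
\log\frac{1+s(a-3y)}{1+sy}\ge c(1\wedge sa).
\]
So while at least half of the individuals have fitness at most $4y$,
\[
\cM e^{-S/4}\le-c\,\nu_N(y)e^{-S/4},\qquad \nu_N(y):=\int_{(6y,\infty)}(a\wedge s^{-1})\,\gamma(da).
\]
At the first time this fails, $S\ge K/4$. As $e^{-S/4}$ is a supermartingale, we get $\E e^{-S(u)/4}\le e^{-cu\nu_N(y)}+e^{-K/16}$. Lemma~\ref{lem:catch}, applied at time $u$, gives
\begin{equation}\label{inf}
\P(\uf(2u)\le y)\le e^{-cu\nu_N(y)}+e^{-K/16}+y^{-2}.
\end{equation}
By Fatou's lemma, $\liminf_N\nu_N(y)\ge c\,\nu((6y,\infty))$. If $\nu$ is infinite, then so is $\nu((6y,\infty))$, and (iv) follows.

Suppose $\int a\,\nu(da)=\infty$. Integrate \eqref{inf} over $y$ with $u=1$. For every $v$ we find $x$ such that $\E[(\uf(2)-\uf(0))\wedge x]\ge v$ for all large $N$ and all states. The law of large numbers for bounded martingale differences gives $\uf(t_N)/t_N\ge v/3$ w.h.p. This proves (ii) when $\ov=\infty$.

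\subsection{Bounds that are uniform in time}
From now on $\int a\,\nu(da)<\infty$. Use the moving floor $f_*=\uf$ in \eqref{Phi}. Raising the floor only lowers $\Phi_\theta$, so $\cR\Phi_\theta\le0$ and \eqref{jump} remain valid. Also $\Phi_\theta=1$ for $\theta<\uf$. Put
\[
\Psi_x=\int_x^\infty\Phi_\theta\,d\theta,\qquad V=\Psi_{\uf}.
\]
Then $\Psi_x\ge\av{(f-x)^+}$ and $\Psi_0=\uf+V$. In particular $0\le\oF-\uf\le V$. These quantities are integrable, being at most the sum of all increments so far. Integrating \eqref{jump} over $\theta$ gives, for fixed $x$,
\begin{equation}\label{drift}
\cR\Psi_x\le0,\qquad \cM\Psi_x\le C\int\big\langle(1+f-\uf+a)\1_{\{f+a>x\}}\big\rangle\,\overline\nu(da)\le C(1+V).
\end{equation}

\begin{lemma}\label{lem:unif}
There is $C$ such that, for all large $N$ and $0\le t\le t'$,
\[
\E V(t)\le C,\qquad \E[\uf(t')-\uf(t)]\le C(1+t'-t).
\]
For each $u\in(0,1]$, with $z=4y_0(u)$, all large $N$ and all $t\ge1$ satisfy $\int_0^t\E\Psi_{\uf+z}(r)\,dr\le Cut$.
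\end{lemma}
\begin{proof}
Suppose $\uf=0$. If $f_j>4y\ge4$, then $f_j-3y\ge(1+f_j)/5$. Hence $\Phi_{4y}\le C(1-e^{-S/4})$. Lemma~\ref{lem:catch} gives $\Phi_{4y}(0)\le C\,\P(\uf(u)>y)+Cy^{-2}$ for $y\ge y_0(u)$. Integrate over these $y$ and apply the result at time $t$:
\begin{equation}\label{catchint}
\E V(t)-z\le\E\Psi_{\uf+z}(t)\le C\,\E[\uf(t+u)-\uf(t)]+Cu .
\end{equation}
Here $C$ does not depend on $u$. Write $e(t)=\E V(t)$. From \eqref{drift} with $x=0$,
\begin{equation}\label{e}
e(t')+\E[\uf(t')-\uf(t)]\le e(t)+C\int_t^{t'}(1+e(r))\,dr .
\end{equation}
By Gronwall's inequality the right side is at most $\exp(C(t'-t))(1+e(t))$. With \eqref{catchint},
\[
e(t+u)\le\big(\exp(Cu)-C^{-1}\big)e(t)+C'(u).
\]
Fix $u$ so small that the coefficient is less than one. Since $e(0)=0$, the function $e$ is bounded uniformly in $N$. Now \eqref{e} gives the second claim. For the third, integrate \eqref{catchint} over time and use $\int_0^t(\uf(r+u)-\uf(r))\,dr\le u\,\uf(t+1)$.
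\end{proof}

\subsection{Forgetting the initial state}

\begin{lemma}\label{lem:forget}
For each $C_0$ there is a function $\varepsilon(T)\to0$, as $T\to\infty$, with the following property. If the initial states satisfy $\uf(0)=0$ and $\E V(0)\le C_0$, then
\[
\limsup_N\E\big|\oF(T)\wedge x-\ov T\big|\le T\varepsilon(T)\qquad\text{for every }x\ge\ov T .
\]
\end{lemma}
\begin{proof}
The states are tame, since $\Phi_\theta(0)\le V(0)/\theta$. Apply Proposition~\ref{prop:local} on $[0,T+1]$, and take a subsequential limit as in Section~\ref{sec:complete}. Limit points of $\oF(T)$ lie between $F(T-)$ and $F(T)$. By (e), $\E\Theta\le C_0$. By (c), (d) and (e), the functions $h_i$, $i\ge1$, satisfy
\begin{equation}\label{weak}
h_i\le1,\qquad \max_{i\ge1:\,T_i\le t}h_i(t)=1\quad\text{whenever }\int_0^tF>\Theta t .
\end{equation}
By Lemma~\ref{lem:conf} and (c), all types other than those in $\cC$ and the old ones of fitness at most $\Theta^N$ contribute $o(1)$ to $\oF$. Induction over $\cC$, using (a), therefore gives
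\begin{equation}\label{dom}
F(t)\le\Theta+\sum_{T_i\le t}A_i .
\end{equation}

Choose $a_0>0$ with $\nu([a_0,\infty))>0$, and put $d=2/a_0$. Since $h_k$ is concave, $h_k(T_k)=0$ and $h_k\le1$, we have
\begin{equation}\label{slope}
M_k-F(t-)\le a_0/2\qquad\text{for }t\ge T_k+d .
\end{equation}
So each point with $A_k\ge a_0$ forces $F(T_k+d)\ge F(T_k-)+a_0/2$. Given $\delta>0$, there is thus $t_0$, depending only on $\delta$, $C_0$ and $\nu$, such that $F(t_0/2)>2\Theta$ with probability at least $1-\delta$, if $T>t_0$. On this event the condition in \eqref{weak} holds for all $t\ge t_0$.

Extend the Poisson process to all times. Let $i$ be its first point with $T_i>t_0+d$, $A_i\ge a_0$, and no other point in $[T_i-d,T_i+d]$. Then $t_1=T_i+d$ is an almost surely finite stopping time of the Poisson process, and its law does not depend on $T$. Suppose $t_1<T$ and $F(t_0/2)>2\Theta$. By \eqref{slope}, $M_k\le F(T_i-)+a_0/2\le M_i-a_0/2$ for all $1\le k<i$. So $h_i-h_k$ starts from at least $-1$ and grows at rate at least $a_0/2$. It is nonnegative from $t_1$ on.

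Consequently $h_i(t_1)=1$, and the earlier lines play no further role. The function $F(t_1+\cdot)-M_i$ solves \eqref{PIT} for the points after $t_1$, with $i$ in the role of type $0$. By Lemma~\ref{lem:PIT}, it is the resident fitness of a PIT. Also $M_i=F(t_1)$ is tight, uniformly in $T$, by \eqref{dom}. By \cite[Theorem 2.8]{H}, $F(T)/T$ and $F(T-)/T$ converge to $\ov$ in probability, uniformly over all subsequential limits. Finally, $\E\Theta/T\to0$, and $T^{-1}\sum_{T_i\le T}A_i$ converges in $L^1$. So \eqref{dom} upgrades the convergence to $L^1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:speed}(ii) for $\ov<\infty$, and of (iii)]
Fix $T\ge1$ and put $n=\lfloor t_N/T\rfloor$. By Lemma~\ref{lem:unif}, $\E|\oF(t_N)-\uf(nT)|\le C(1+T)$. Choose $k$ uniformly from $\{0,\dots,n-1\}$. Restart the process at time $kT$, and subtract $\uf(kT)$ from all fitnesses. Splitting $\uf(nT)$ into $n$ increments shows that
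\begin{equation}\label{block}
\limsup_N\E\big|\oF^N(t_N)/t_N-\ov\big|\le T^{-1}\limsup_N\E|\uf(T)-\ov T| .
\end{equation}
On the right side, and from now on, the notation refers to the restarted process.

Take $u=1/T$ and $z=4y_0(u)$. By Lemma~\ref{lem:unif}, with $C$ independent of $T$,
\[
\E V(t)\le C,\qquad \E\oF(t)\le CT\quad(t\le T),\qquad \int_0^T\E\Psi_{\uf+z}(t)\,dt\le C .
\]
In \eqref{drift}, use $f-\uf\le z+(f-\uf-z)^+$ and $\1_{\{f+a>x\}}\le\1_{\{a>x/2\}}+2f/x$. This gives
\[
\E(\uf(T)-x)^+\le\E\Psi_x(T)\le C+CT\int(1+z+a)\big(\1_{\{a>x/2\}}+T/x\big)\,\overline\nu(da).
\]
Choose $x\ge\ov T$ so large that the last term is at most one. Since $0\le\oF-\uf\le V$,
\[
\E|\uf(T)-\ov T|\le\E\big|\oF(T)\wedge x-\ov T\big|+C .
\]
By Lemma~\ref{lem:forget}, the right side of \eqref{block} is at most $\varepsilon(T)+C/T$. Letting $T\to\infty$ proves (ii).

For (iii), fix a metric on $[0,\infty]$. By (i), we can choose $t_N\ge N$ such that $\oF^N(t_N)/t_N$ is within $1/N$ of $\ov_N$ with probability at least $1-1/N$. Now apply (ii).
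\end{proof}

\section{Possible model extensions}\label{sec:ext}

Theorem~\ref{thm:limit} uses the reproduction mechanism only through Lemma~\ref{lem:one} and the monotonicity of $\uf$. We have verified that lemma for Cannings weights bounded away from $0$ and $\infty$, and leave more general weights open. Theorem~\ref{thm:speed} is not proved here for nonconstant $W$; this would require analogues of \eqref{coal} and Lemma~\ref{lem:catch}. Deleterious mutations destroy the monotonicity of $\uf$ and are not covered. Finally, if $Ns$ stays bounded, there is no diverging logarithmic scale and one is in the classical diffusion regime.

\begin{thebibliography}{99}
\bibitem{BGPW} E. Baake, A. Gonz\'alez Casanova, S. Probst and A. Wakolbinger. Modelling and simulating Lenski's long-term evolution experiment. \emph{Theor. Popul. Biol.} 127 (2019), 58--74.
\bibitem{Bar} N. H. Barton. The effect of hitch-hiking on neutral genealogies. \emph{Genet. Res.} 72 (1998), 123--133.
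\bibitem{BGCPW1} F. Boenkost, A. Gonz\'alez Casanova, C. Pokalyuk and A. Wakolbinger. Haldane's formula in Cannings models: the case of moderately weak selection. \emph{Electron. J. Probab.} 26 (2021), 1--36.
\bibitem{BGCPW2} F. Boenkost, A. Gonz\'alez Casanova, C. Pokalyuk and A. Wakolbinger. Haldane's formula in Cannings models: the case of moderately strong selection. arXiv:2008.02225.
\bibitem{BHTW} F. Boenkost, F. Hermann, A. T\'obi\'as and A. Wakolbinger. Logarithmic scaling of selective sweep curves: from tents to houses. arXiv:2605.10617.
\bibitem{FNT} K. Friedl, V. Nemkin and A. T\'obi\'as. Resident fitness computation in linear time and other algorithmic aspects of interacting trajectories. arXiv:2502.11561.
\bibitem{GL} P. J. Gerrish and R. E. Lenski. The fate of competing beneficial mutations in an asexual population. \emph{Genetica} 102/103 (1998), 127--144.
\bibitem{Gu} H. A. Guess. Limit theorems for some stochastic evolution models. \emph{Ann. Probab.} 2 (1974), 14--31.
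\bibitem{H} F. Hermann, A. Gonz\'alez Casanova, R. Soares dos Santos, A. T\'obi\'as and A. Wakolbinger. From clonal interference to Poissonian interacting trajectories. \emph{Ann. Appl. Probab.} 35 (2025), 2823--2865. arXiv:2407.00793.
\bibitem{Sch} J. Schweinsberg. Rigorous results for a population model with selection I: evolution of the fitness distribution. \emph{Electron. J. Probab.} 22 (2017). arXiv:1507.00393.
\bibitem{US} N. Udomchatpitak and J. Schweinsberg. The accumulation of beneficial mutations and convergence to a Poisson process. arXiv:2407.01999.
\bibitem{Wh} W. Whitt. \emph{Stochastic-Process Limits}. Springer, New York, 2002.
\end{thebibliography}
\end{document}
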